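# The optimal contour in Talbot's method for the half-line and for infinite sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talbot's method inverts a Laplace transform by applying the midpoint rule on a contour around the singularities. For singularities on the negative axis, the best contour known so far gives an error of about $3.89^{-N}$ with $N$ nodes. We show that an explicit half-ellipse gives $e^{-\pi N/\sqrt3}\approx6.13^{-N}$, up to a polynomial factor. This exponent is optimal among all quadrature rules whose error bound survives the addition of nodes, a class that contains every contour analysed by the usual deformation of the error integrals. Every optimal rule has the same limiting node distribution. Both results extend to sectors of any opening less than $\pi$, with an explicit Schwarz–Christoffel contour. The lower bound extends the accuracy of a rule from the sector to a half-plane and then estimates the Blaschke product of its nodes.

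## 1. Introduction

The cost of inverting a Laplace transform by quadrature is governed by the contour. Parabolas, hyperbolas and cotangent curves have all been tuned for this purpose, each within a family with a few parameters. Here we drop the family and ask which contour is best among all contours. We find it, together with its convergence rate.

Fix $0\le\alpha<\pi/2$ and put
$$\Sigma=\{-re^{i\phi}: r\ge0,\ |\phi|\le\alpha\}.$$
Let $F$ be holomorphic in $\mathbb C\setminus\Sigma$, with values in a Banach space, and suppose that
$$\|F(z)\|\le \frac{M}{\operatorname{dist}(z,\Sigma)}. \tag{1.1}$$
An example is the resolvent of a matrix whose numerical range lies in $\Sigma$. For $t>0$ the inverse transform is
$$f(t)=\frac1{2\pi i}\int e^{zt}F(z)\,dz,$$
taken upward along a Hankel contour that passes to the right of $\Sigma$.

Talbot's method [1, 2] uses a *shape* $\zeta:(-\pi,\pi)\to\mathbb C\setminus\Sigma$, a *scale* $\mu$, and the contour $z(\theta)=\mu\zeta(\theta)/t$. It computes
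$$f_{N,\mu}(t)=\frac1{iN}\sum_{k=1}^N e^{z(\theta_k)t}F(z(\theta_k))\,z'(\theta_k),\qquad \theta_k=-\pi+\frac{(2k-1)\pi}{N}. \tag{1.2}$$
The standard choice is $\mu=N$.

### 1.1. The classical rates and the design question

For $\alpha=0$, the optimized parabola, hyperbola and cotangent contour converge like $2.85^{-N}$, $3.20^{-N}$ and $3.89^{-N}$ [3–6]. The last is
$$\zeta(\theta)=-0.6122+0.5017\,\theta\cot(0.6407\,\theta)+0.2645\,i\theta .$$
It has been the fastest known contour since 2006; see [7, 8] for recent accounts.

To state our results, put $\eta=\frac12-\frac\alpha\pi\in(0,\frac12]$ and
$$\kappa=\frac{\sqrt\pi\,\Gamma(\eta+\frac12)}{\Gamma(\eta)},\qquad J=\int_1^2\frac{dy}{\sqrt{1-y^{-1/\eta}}},\qquad c_\alpha=\frac{\pi\kappa}{J}. \tag{1.3}$$
For $\alpha=0$ we have $\kappa=1$, $J=\sqrt3$ and $c_0=\pi/\sqrt3$.

**Theorem 1.1 (The extremal contour).** *Let $\zeta_\alpha$ be the shape constructed in Section 3. There is a constant $C$, depending only on $\alpha$, such that for every $F$ satisfying (1.1), every $t>0$, and all $N\ge\mu\ge1$,*
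$$\|f(t)-f_{N,\mu}(t)\|\le CM\mu^2e^{-c_\alpha\mu}.$$
*For the half-line the shape is the half-ellipse*
$$\boxed{\ \zeta_0(\theta)=-\frac{\pi}{\sqrt3}+\frac23\sqrt{\pi^2-\theta^2}+\frac{i\theta}{3}\ }$$
*and $e^{c_0}=6.133\ldots$.*

For a given number of digits, this saves asymptotically a quarter of the nodes needed on the cotangent contour.

The converse applies to arbitrary nodes and weights. A *family of rules* assigns to each $N$ nodes $\zeta_1,\dots,\zeta_N\in\mathbb C\setminus\Sigma$ and weights $\omega_1,\dots,\omega_N\in\mathbb C$ such that
$$A_N:=\sum_{k=1}^N\frac{|\omega_k|}{\operatorname{dist}(\zeta_k,\Sigma)}\le e^{o(N)}. \tag{1.4}$$
The dependence of the nodes and weights on $N$ is suppressed. For the midpoint rule, $\zeta_k=\zeta(\theta_k)$ and $\omega_k=\zeta'(\theta_k)/(iN)$. The error at scale $\mu$ is
$$E_N(\mu)=\sup_{x\in\Sigma}\Big|e^{\mu x}-\sum_{k=1}^N\frac{\omega_ke^{\mu\zeta_k}}{\zeta_k-x}\Big|. \tag{1.5}$$
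This is the worst error over the transforms $F(z)=1/(z-\lambda)$ with $\lambda\in\Sigma$. We call $c>0$ a *stable exponent* of the family if
$$K_N:=\sup_{0\le\mu\le N}e^{c\mu}E_N(\mu)\le e^{o(N)}. \tag{1.6}$$
At $\mu=N$ this is convergence at the rate $e^{-cN}$. For $\mu<N$ it says that a contour scaled for $\mu$ nodes keeps its accuracy when more nodes are placed on it. The standard error analysis of Talbot's method always yields a stable exponent (Proposition 2.1).

**Theorem 1.2 (Optimality and rigidity of the nodes).** *The midpoint rules on $\zeta_\alpha$ have the stable exponent $c_\alpha$, and no family of rules has a larger one. If a family has the stable exponent $c_\alpha$, then*
$$\frac1N\sum_{k=1}^N\delta_{\zeta_k}\longrightarrow\nu_\alpha$$
*weakly, where $\nu_\alpha$ is the image of $d\theta/2\pi$ under $\zeta_\alpha$.*

Some condition like (1.6) is needed to distinguish contour quadrature from rational approximation. If the shape may change with $N$ and only $\mu=N$ is tested, then any nodes and weights can be produced by interpolation. The problem then becomes best rational approximation of $e^z$ on $\Sigma$, whose rate for $\alpha=0$ is $9.289^{-N}$ [12, 13].

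One intermediate question is not settled here. For midpoint rules on a single shape, tested only at $\mu=N$, Theorem 1.1 raises the best known factor to $6.13$. We do not claim that a shape violating (1.6) cannot exceed it.

### 1.2. What is known and what is added

Weideman [3], and later Dingfelder and Weideman [6], choose contour parameters by deforming two error integrals into the upper and lower half-planes of $\theta$ and maximizing the resulting exponent. Our upper bound uses the same two integrals. The new step is to carry out the maximization over all shapes.

For sectors, hyperbolas are the usual choice [4, 9]. Guglielmi, López-Fernández and Nino [10] use elliptic arcs parametrized by angle. The nodes on $\zeta_0$ are instead equally spaced in height, and the rate depends on this parametrization. Improving a quadrature rule by a conformal map is an established idea; see Hale and Trefethen [11].

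Gonchar and Rakhmanov [13] found the rate of best rational approximation of the exponential on $\Sigma$. Xue and Zhang [14] proved that every sequence attaining that rate has the same limiting pole distribution. The second assertion of Theorem 1.2 is the counterpart of their theorem for stable quadrature. Its rate and limit measure are different, and its proof uses neither result.

Bounding a product over the poles by the maximum principle is a classical way to prove lower bounds in rational approximation; compare [15]. What makes it sharp here is the observation that (1.6) forces accuracy on the whole half-plane $\operatorname{Re}\zeta\le-c$. The resulting extremal problem is solved by one conformal map.

### 1.3. Plan of the paper

Section 2 recalls the standard error estimate. Section 3 constructs $\zeta_\alpha$, and Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.2 in three stages. Section 6 gives uniqueness of the shape and the wide-sector limit, and Section 7 lists numerical values. Standard facts about Green potentials are taken from [16].

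## 2. The quadrature problem and its standard error estimate

The substitution $z=\mu\zeta/t$ replaces $F$ by
$$F_\mu(\zeta)=\frac\mu tF\Big(\frac{\mu\zeta}t\Big),$$
which again satisfies (1.1). Thus
$$f(t)=\frac1{2\pi i}\int e^{\mu\zeta}F_\mu(\zeta)\,d\zeta,\qquad f_{N,\mu}(t)=\sum_k\omega_ke^{\mu\zeta_k}F_\mu(\zeta_k).$$

We complete a contour with endpoints $\zeta(\pm\pi)$ by two *tails*. These are the rays that run to the left from the endpoints, parallel to the upper and lower edges of $\Sigma$. If the tails avoid $\Sigma$ and $\operatorname{Re}\zeta(\pm\pi)\le-c$, they contribute $O(Me^{-c\mu})$ for $\mu\ge1$.

The following is the estimate by which contours are optimized in [6, §2].

**Proposition 2.1 (The standard estimate is stable).** *Let $C_+$ and $C_-$ be piecewise smooth simple arcs from $-\pi$ to $\pi$. Assume that they are vertical near their endpoints and otherwise lie in the upper and lower half-plane, respectively. Let $\zeta$ be holomorphic near the closed region they bound, with values outside $\Sigma$. Assume that $\zeta|_{[-\pi,\pi]}$ and its tails form a Hankel contour. If*
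$$\operatorname{Re}\zeta(\theta)-|\operatorname{Im}\theta|\le-c\qquad\text{on }C_+\cup C_-, \tag{2.1}$$
*then $c$ is a stable exponent of the midpoint rules on $\zeta$.*

*Proof.* Put $q=e^{iN(\theta+\pi)}$. The function $1/(1+q)$ has residue $i/N$ at each $\theta_k$. For $h=e^{\mu\zeta}\zeta'/(\zeta-x)$ with $x\in\Sigma$, the residue theorem gives
$$\frac1{2\pi i}\int_{-\pi}^{\pi}h\,d\theta-\frac1{iN}\sum_kh(\theta_k)=\frac1{2\pi i}\int_{C_+}\frac{hq}{1+q}\,d\theta+\frac1{2\pi i}\int_{C_-}\frac{h}{1+q}\,d\theta .$$
On the vertical pieces $q>0$, and elsewhere $|\operatorname{Im}\theta|$ is bounded below. Both kernels are therefore $O(e^{-N|\operatorname{Im}\theta|})$.

For $N\ge\mu$, condition (2.1) gives $\mu\operatorname{Re}\zeta-N|\operatorname{Im}\theta|\le-c\mu$. Adding the tails, we obtain $E_N(\mu)=O(e^{-c\mu})$ for $1\le\mu\le N$. Finally, $A_N$ is bounded, and hence so is $E_N(\mu)$ for $0\le\mu\le1$. ∎

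Replacing $c'$ by $c>c'$ multiplies $K_N$ by at most $e^{(c-c')N}$. So $c$ is stable whenever every $c'<c$ is stable. This covers the limiting configurations used in practice, in which $C_+$ touches the preimage of $\Sigma$.

## 3. An explicit construction of the extremal contour

The contour is a level curve obtained from the conformal map onto a half-plane with the tip of the sector removed. Throughout this section $b>0$ is arbitrary and $c=\kappa b$. Write $w=\zeta+c$ and
$$H=\{p=a+is: a>0\},\qquad D=\{\operatorname{Re}w>0\}\setminus(\Sigma+c).$$

### 3.1. The conformal map

For $p\notin i[-b,b]$ define, with the principal power,
$$W'(p)=\Big(1+\frac{b^2}{p^2}\Big)^{-\eta},\qquad W(p)=p+\int_p^\infty\big(1-W'(v)\big)\,dv. \tag{3.1}$$
For $|p|>b$, the function $W(p)-p$ is a series in odd negative powers of $p$ with real coefficients. Since $|\operatorname{Re}p^{-j}|\le j\operatorname{Re}p/|p|^{j+1}$ for odd $j$ and $p\in H$,
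$$|\operatorname{Re}(W(p)-p)|\le C\,\frac{\operatorname{Re}p}{|p|^2}\qquad(p\in H,\ |p|\ge2b). \tag{3.2}$$

**Lemma 3.1.** *The function $W$ maps $H$ conformally onto $D$ and extends continuously to $\overline H$. Moreover:*

1. *$\operatorname{Im}W'>0$ in the open first quadrant.*
2. *$W(0)=c$ and $W(ib)=ic\tan\alpha$. Also $\operatorname{Re}W(is)>0$ for $|s|<b$, and $\operatorname{Re}W(is)=0$ for $|s|\ge b$.*
3. *$\operatorname{Re}(W(p)-p)\ge0$ in $H$.*

*Proof.* In the first quadrant $\arg(1+b^2/p^2)\in(-\pi,0)$, so $0<\arg W'<\pi\eta\le\pi/2$. This proves (1). By symmetry, $\operatorname{Re}W'>0$ on the convex set $H$, so $W$ is injective there. The singularities of $W'$ at $\pm ib$ are integrable, which gives continuity on $\overline H$.

On the positive axis, $W'(p)<y$ holds exactly when $p<b(y^{-1/\eta}-1)^{-1/2}$, for $0<y<1$. Hence
$$W(0)=b\int_0^1(y^{-1/\eta}-1)^{-1/2}dy=b\eta\,B(\eta+\tfrac12,\tfrac12)=\kappa b=c .$$

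The derivative of $W(is)$ with respect to $s$ has argument $\pi/2+\pi\eta=\pi-\alpha$ for $0<s<b$, and argument $\pi/2$ for $s>b$. For $s>b$ the Laurent series shows that $W(is)$ is purely imaginary. So $W(is)$ runs from $c$ along the upper edge of $\Sigma+c$ to $ic\tan\alpha$, and then up the imaginary axis. This proves (2) and shows that $W(\partial H)=\partial D$.

Since $W$ is injective and $W(p)\sim p$ at infinity, $W(H)$ is the component of $\mathbb C\setminus\partial D$ containing the large positive numbers. That component is $D$. Statement (3) is the minimum principle for the bounded harmonic function $\operatorname{Re}(W-p)$. ∎

### 3.2. The level curve and its measure

Put
$$\Phi(p)=2p-W(p),\qquad u(p)=\min\{\operatorname{Re}p,\ \operatorname{Re}(W(p)-p)\}=\tfrac12\big(\operatorname{Re}W-|\operatorname{Re}\Phi|\big). \tag{3.3}$$
Then $u\ge0$. By Lemma 3.1, for $s\neq\pm b$,
$$m(s):=\lim_{a\downarrow0}\frac{u(a+is)}a=\begin{cases}1,&|s|<b,\\ \min\{1,\ W'(is)-1\},&|s|>b.\end{cases}$$
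Here $W'(is)=(1-b^2/s^2)^{-\eta}$ decreases from $\infty$ to $1$ on $s>b$. It equals $2$ at
$$s_*=b(1-2^{-1/\eta})^{-1/2}.$$
For $1<y<2$, the inequality $m(s)>y-1$ means $|s|<b(1-y^{-1/\eta})^{-1/2}$. Therefore
$$\int_0^\infty m(s)\,ds=bJ. \tag{3.4}$$

**Lemma 3.2.** *The set $\Gamma=\{p\in H:\operatorname{Re}\Phi(p)=0\}$ is a simple analytic arc from $-is_*$ to $is_*$. The function $\Phi$ maps it bijectively onto $i(-bJ,bJ)$, and $\Phi'\ne0$ in $H$.*

*The sets $H_{\rm in}=\{\operatorname{Re}\Phi<0\}$ and $H_{\rm out}=\{\operatorname{Re}\Phi>0\}$ are connected, and each contains a half-disk centered on the imaginary axis. Finally, $-\Delta u$ is the measure $d\theta$ on $\Gamma$, where $\Phi=i\theta$.*

*Proof.* For $a,s>0$,
$$\frac{\partial}{\partial s}\operatorname{Re}\Phi(a+is)=\operatorname{Im}W'(a+is)>0. \tag{3.5}$$
Also, $\operatorname{Re}\Phi(a+is)$ is even in $s$ and tends to $a$ as $s\to\infty$. On the positive axis $\Phi'>1$ and $\Phi(0)=-c$, so $\Phi$ has exactly one positive zero $a_0$. These facts show that $\Phi'\neq0$ in $H$ and that
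$$H_{\rm in}=\{a+is: 0<a<a_0,\ |s|<s(a)\}$$
for a continuous function $s(a)>0$ that tends to $0$ at $a_0$.

For fixed $s>b$ we have $\operatorname{Re}\Phi(a+is)/a\to2-W'(is)$ as $a\downarrow0$. The limit changes sign at $s_*$, so (3.5) gives $s(a)\to s_*$. This proves the geometric assertions.

Because $\Phi'\ne0$, the function $\operatorname{Im}\Phi$ is strictly monotone along $\Gamma$. By (3.1) and (3.4), its value at the upper endpoint is
$$s_*+\int_{s_*}^\infty\big(W'(is)-1\big)\,ds=\int_0^\infty m(s)\,ds=bJ .$$
By (3.3), $-\Delta u=\frac12\Delta|\operatorname{Re}\Phi|$. This is the measure $|\Phi'||dp|=d\theta$ on $\Gamma$. ∎

Now choose $b=\pi/J$, so that $c=c_\alpha$. Let $p(\theta)\in\Gamma$ solve $\Phi(p(\theta))=i\theta$, and define
$$\zeta_\alpha(\theta)=W(p(\theta))-c_\alpha,\qquad \zeta_\alpha'(\theta)=\frac{iW'(p(\theta))}{\Phi'(p(\theta))}\qquad(|\theta|<\pi). \tag{3.6}$$
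This arc is injective, has positive distance from $\Sigma$, and ends on the line $\operatorname{Re}\zeta=-c_\alpha$.

For $\alpha=0$ we have $W(p)=\sqrt{p^2+b^2}$ and $b=c=\pi/\sqrt3$. Direct substitution gives
$$p(\theta)=\tfrac13\big(\sqrt{\pi^2-\theta^2}+2i\theta\big),\qquad W(p(\theta))=\tfrac13\big(2\sqrt{\pi^2-\theta^2}+i\theta\big).$$
This is the half-ellipse of Theorem 1.1.

## 4. The error of the midpoint rule

We apply the residue argument of Proposition 2.1 in the $p$-plane, on paths along which $u=O(1/\mu)$. In this section $b=\pi/J$ and $c=c_\alpha$, and all constants depend only on $\alpha$.

*Proof of Theorem 1.1.*

**The paths.** The function $\Phi$ is holomorphic near $p_*=is_*$, and $\Phi'(p_*)=0$. Since $\Phi'(is)=2-W'(is)$ has positive derivative in $s$,
$$\Phi(p)-i\pi=-i\lambda(p-p_*)^2\big(1+O(p-p_*)\big),\qquad\lambda>0. \tag{4.1}$$
Hence there are two analytic arcs issuing from $p_*$:

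- $\gamma_{\rm in}$, in the direction $e^{-i\pi/4}$, on which $\Phi-i\pi\le0$;
- $\gamma_{\rm out}$, in the direction $e^{i\pi/4}$, on which $\Phi-i\pi\ge0$.

Put $\delta=\delta_0/\mu$ and $R=R_0\mu$, with $\delta_0$ small and $R_0$ large. Stop each arc where it meets the line $\operatorname{Re}p=\delta$. The arcs have length $O(\delta)$, and $|\operatorname{Re}\Phi|\ge\delta^2/C$ at their ends. We call these two arcs and their conjugates the *short arcs*.

Define two paths from $\bar p_*$ to $p_*$. The path $C_{\rm in}$ consists of $\bar\gamma_{\rm in}$, a vertical segment, and $\gamma_{\rm in}$. The path $C_{\rm out}$ follows $\bar\gamma_{\rm out}$ and descends the line $\operatorname{Re}p=\delta$ to the circle $|p|=R$. It follows this circle counterclockwise back to the line, descends to $\gamma_{\rm out}$, and ends at $p_*$.

By (3.5) on the vertical pieces and (3.2) on the circle, the two paths lie in $H_{\rm in}$ and $H_{\rm out}$, apart from their endpoints. Together they enclose $\Gamma$. The same facts give
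$$u\le C/\mu\ \text{ on both paths},\qquad|\operatorname{Re}\Phi|\ge\frac1{C\mu^2}\ \text{ off the short arcs}. \tag{4.2}$$

**The error formula.** Put
$$q=e^{N(\Phi+i\pi)},\qquad h=e^{\mu(W-c)}F_\mu(W-c)\,W' .$$
We have $q=1$ at $p_*$ and $\bar p_*$. By Lemma 3.2, the poles of $1/(1+q)$ in $H$ are exactly the points $p(\theta_k)$, with residues $-1/(N\Phi')$. By (3.6), $\omega_k=W'/(N\Phi')$ at these points. The residue theorem therefore gives
$$f_{N,\mu}(t)=\frac1{2\pi i}\Big(\int_{C_{\rm in}}-\int_{C_{\rm out}}\Big)\frac{h\,dp}{1+q}.$$
The curve $W(C_{\rm in})-c$ and its tails form a Hankel contour. Hence
$$f(t)-f_{N,\mu}(t)=\frac1{2\pi i}\int_{C_{\rm in}}\frac{hq}{1+q}\,dp+\frac1{2\pi i}\int_{C_{\rm out}}\frac{h}{1+q}\,dp+O(Me^{-c\mu}). \tag{4.3}$$

**The estimates.** Each kernel in (4.3) has the form $\tau/(1+\tau)$, where
$$|\tau|=e^{-N|\operatorname{Re}\Phi|}\le e^{-\mu|\operatorname{Re}\Phi|}.$$
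On the short arcs $\tau>0$. Elsewhere, (4.2) gives $1-|\tau|\ge1/(C\mu)$. So both kernels are at most $C\mu e^{-\mu|\operatorname{Re}\Phi|}$ in modulus. By (3.3) and (4.2),
$$|e^{\mu(W-c)}|\,e^{-\mu|\operatorname{Re}\Phi|}=e^{-c\mu}e^{2\mu u}\le Ce^{-c\mu}.$$

It remains to integrate $\|F_\mu(W-c)\|\,|W'|$. On the vertical part of $C_{\rm in}$, Koebe's theorem gives
$$\operatorname{dist}(W-c,\Sigma)\ge\operatorname{dist}(W,\partial D)\ge\tfrac14\delta|W'| .$$
This part has bounded length and so contributes $O(M\mu)$.

All other parts stay a fixed distance from $i[-b,b]$. There $|W'|\le C$ and $\operatorname{dist}(W-c,\Sigma)\ge(1+|p|)/C$, so they contribute $O(M\log2\mu)$. Inserting these bounds in (4.3) proves the theorem. ∎

By (3.6) and (4.1), $|\zeta_\alpha'(\theta)|\le C(\pi-|\theta|)^{-1/2}$. Thus $A_N$ is bounded for the midpoint rules on $\zeta_\alpha$, and $E_N(\mu)$ is bounded for $0\le\mu\le1$. With Theorem 1.1 this gives $K_N\le CN^2$. So $c_\alpha$ is a stable exponent, which is the first assertion of Theorem 1.2.

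## 5. Optimality: from stable accuracy to the node law

Let $c$ be a stable exponent of an arbitrary family of rules. We use the objects of Section 3 with $b=c/\kappa$. The argument has three stages.

| Stage | Result |
|---|---|
| Enlarge the set of accuracy | The rule is accurate on all of $\partial D$ (Lemma 5.1). |
| Bound the product over the nodes | The Green potential of the nodes is at least $u-o(1)$ (Lemma 5.2). |
| Count the mass | Total mass one forces $c\le c_\alpha$, and equality determines the measure. |

### 5.1. Accuracy on the half-plane

Put $w_k=\zeta_k+c$. We discard the nodes with negligible contributions and keep the index set $I=\{k:\operatorname{Re}w_k>1/N\}$. The retained points $w_k$ lie in $D$. Define
$$S_\mu(w)=\sum_{k\in I}\frac{\omega_ke^{\mu w_k}}{w_k-w}.$$

**Lemma 5.1.** *There are numbers $1\le L_N\le e^{o(N)}$ such that*
$$|S_N(w)-e^{Nw}|\le L_N|1+w|\qquad(w\in\partial D). \tag{5.1}$$

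*Proof.* For $k\notin I$ and $0\le\mu\le N$ we have $|e^{\mu w_k}|\le e$. Hence (1.4)–(1.6) give
$$|S_\mu(w)-e^{\mu w}|\le K':=K_N+eA_N\qquad(w\in\Sigma+c,\ 0\le\mu\le N). \tag{5.2}$$
Since $0\in\Sigma+c$, it follows that
$$|S_\mu(0)|\le K'+1,\qquad\sum_k\frac{|\omega_k|}{|w_k|}\le A_N .$$

Now let $\operatorname{Re}w\le0$. We use the two identities
$$\frac1{w_k-w}=\frac1{w_k}+\frac{w}{w_k(w_k-w)},\qquad \frac{e^{Nw_k}}{w_k-w}=\frac{e^{Nw}}{w_k-w}+\int_0^Ne^{(N-\mu)w}e^{\mu w_k}\,d\mu .$$
They give
$$S_N(w)=S_N(0)+we^{Nw}\sum_{k\in I}\frac{\omega_k}{w_k(w_k-w)}+w\int_0^Ne^{(N-\mu)w}S_\mu(0)\,d\mu .$$
Here $|w_k-w|>1/N$, and the exponentials in $w$ have modulus at most one. Therefore
$$|S_N(w)|\le K'+1+N|w|(A_N+K'+1). \tag{5.3}$$

The boundary $\partial D$ lies in the union of $\Sigma+c$ and the imaginary axis. On it, $|1+w|\ge\max\{1,|w|\}$. So (5.2) and (5.3) give (5.1) with $L_N=(N+1)(A_N+K'+2)$. ∎

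This is the only place where scales $\mu<N$ are used.

### 5.2. The Blaschke product of the nodes

For $k\in I$ put $p_k=W^{-1}(w_k)\in H$, and define
$$B(p)=\prod_{k\in I}\frac{p-p_k}{p+\bar p_k},\qquad\sigma_N=\frac1N\sum_{k\in I}\delta_{p_k}.$$
The Green function of $H$ is $g(p,v)=\log|(p+\bar v)/(p-v)|$. Write $G^\sigma(p)=\int g(p,v)\,d\sigma(v)$, so that $G^{\sigma_N}=-N^{-1}\log|B|$.

**Lemma 5.2.** *In $H$,*
$$G^{\sigma_N}\ge u-\frac1N\log\big((2L_N+1)|1+W|\big). \tag{5.4}$$

*Proof.* Consider
$$f_0=\frac{B\,S_N(W)}{1+W}\,e^{-N(W-p)},\qquad f_1=\frac{B\,\big(S_N(W)-e^{NW}\big)}{1+W}\,e^{-Np}.$$
The zeros of $B$ cancel the poles of $S_N(W)$, so both functions are holomorphic in $H$ and continuous on $\overline H$. They are bounded, because $W-p$ is bounded and $S_N$ vanishes at infinity.

On the imaginary axis we have $|B|=|e^{Np}|=1$ and $\operatorname{Re}W\ge0$. There (5.1) gives $|f_1|\le L_N$ and $|f_0|\le L_N+1$. By the Phragmén–Lindelöf principle, these bounds hold throughout $H$. Finally,
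$$\frac{B}{1+W}=f_0\,e^{-Np}-f_1\,e^{-N(W-p)} .$$
Hence $|B|\le(2L_N+1)|1+W|e^{-Nu}$, which is (5.4). ∎

### 5.3. The mass comparison

*Proof of Theorem 1.2.* The first assertion was proved in Section 4. Let $\sigma$ be a vague limit on $H$ of a subsequence of $\sigma_N$. Its total mass satisfies $|\sigma|\le1$.

For a continuous function $\chi$ with compact support in $H$, the area integral $\int g(p,v)\chi(p)\,dA(p)$ is continuous in $v$. It tends to zero as $v$ tends to $\partial H$ or to infinity. So $G^{\sigma_N}\to G^\sigma$ as distributions along the subsequence, and (5.4) gives $G^\sigma\ge u$ almost everywhere. Since $G^\sigma$ is superharmonic and $u$ is continuous, averaging over small disks gives
$$G^\sigma\ge u\qquad\text{everywhere in }H. \tag{5.5}$$

**The bound on $c$.** An elementary integration gives
$$\int_{\mathbb R}g(a+is,v)\,ds=2\pi\min\{a,\operatorname{Re}v\}.$$
Consequently, for every $a>0$,
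$$\frac1{2\pi a}\int_{\mathbb R}G^\sigma(a+is)\,ds\le|\sigma|\le1. \tag{5.6}$$
On the other hand, Fatou's lemma and (3.4) give
$$\liminf_{a\downarrow0}\frac1{2\pi a}\int_{\mathbb R}u(a+is)\,ds\ge\frac{bJ}{\pi}=\frac{c}{c_\alpha}. \tag{5.7}$$
Together, (5.5)–(5.7) prove that $c\le c_\alpha$.

**The case of equality.** Suppose that $c=c_\alpha$, and put $V=G^\sigma-u\ge0$. By (5.6) and (5.7),
$$\lim_{a\downarrow0}\frac1a\int_{\mathbb R}V(a+is)\,ds=0. \tag{5.8}$$
The function $V$ is superharmonic on each of the connected sets $H_{\rm in}$ and $H_{\rm out}$, because $u$ is harmonic there.

Suppose that $V$ does not vanish identically on one of these sets. Then it is positive there. Take the half-disk supplied by Lemma 3.2 and a closed disk inside it. On the rest of the half-disk, $V$ dominates a positive multiple of the harmonic measure of that disk. By Hopf's lemma, there is an $\epsilon>0$ such that $V(a+is)\ge\epsilon a$ for all small $a$ and all $s$ in some fixed interval. This contradicts (5.8).

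Thus $G^\sigma=u$ off $\Gamma$, and so almost everywhere. By Lemma 3.2,
$$\sigma=-\frac1{2\pi}\Delta u=\frac{d\theta}{2\pi}\quad\text{on }\Gamma .$$
This is a probability measure and does not depend on the subsequence. Hence no mass is lost, the whole sequence $\sigma_N$ converges weakly, and only $o(N)$ nodes lie outside $I$. Applying the map $p\mapsto W(p)-c_\alpha$ completes the proof. ∎

## 6. Consequences

### 6.1. Uniqueness of the optimal shape

By Proposition 2.1 and Theorem 1.2, no shape satisfies the standard estimate (2.1) with $c>c_\alpha$. The node law also identifies the extremal shape.

**Corollary 6.1.** *Let $\zeta:(-\pi,\pi)\to\mathbb C\setminus\Sigma$ be injective and continuously differentiable. If its midpoint rules satisfy (1.4) and have the stable exponent $c_\alpha$, then $\zeta=\zeta_\alpha$.*

*Proof.* The node measures converge to the image of $d\theta/2\pi$ under $\zeta$. By Theorem 1.2 this image is $\nu_\alpha$, so $\zeta$ takes its values in the closed arc $\zeta_\alpha([-\pi,\pi])$. The map $\zeta_\alpha^{-1}\circ\zeta$ is continuous and injective, and it preserves Lebesgue measure. It is therefore $\theta\mapsto\theta$ or $\theta\mapsto-\theta$. The second choice reverses the signs of all weights, which gives $E_N(N)\ge2-o(1)$. ∎

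In particular, parabolas, hyperbolas and cotangent contours cannot reach the stable exponent $c_0$ on the half-line, whatever their parameters.

### 6.2. Wide sectors

**Corollary 6.2.** *As $d=\pi-2\alpha\downarrow0$,*
$$c_\alpha=\frac\pi2\,d-(\log2)\,d^2+O(d^3).$$

*Proof.* Lemma 3.1 gives $\operatorname{Im}\Phi(ib)=b(2-\kappa\tan\alpha)$. By (3.1), the same quantity is
$$b+\int_b^\infty\big(W'(is)-1\big)\,ds=b+b\int_1^\infty\big((1-y^{-1/\eta})^{-1/2}-1\big)\,dy .$$
Split the last integral at $y=2$ and expand the part over $y>2$. This gives
$$J=2-\kappa\tan\alpha-\sum_{k\ge1}\binom{2k}{k}\frac{2^{1-k/\eta}}{4^k\,(k/\eta-1)}. \tag{6.1}$$
As $\eta\downarrow0$ the sum is exponentially small. Also $\tan\alpha=\cot\pi\eta$ and
$$\kappa=\pi\eta\big(1-2\eta\log2+O(\eta^2)\big).$$
Hence $J=1+2\eta\log2+O(\eta^2)$. Substitute these expansions in (1.3) and use $d=2\pi\eta$. ∎

Xue and Zhang [14, Section S2] found the same two terms for the exponent of best rational approximation on $\Sigma$. For wide sectors, therefore, the midpoint rule on $\zeta_\alpha$ falls short of the best rational exponent by only the factor $1-O(d^2)$.

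## 7. Numerical values

The table evaluates (1.3) by means of (6.1). The last column gives the Gonchar–Rakhmanov factors for best rational approximation, from the values listed in [14].

| $\alpha$ | $\kappa$ | $J$ | $c_\alpha$ | $e^{c_\alpha}$ | best rational factor |
|---|---|---|---|---|---|
| $0^\circ$ | 1 | 1.7321 | 1.8138 | 6.13 | 9.29 |
| $30^\circ$ | 0.7468 | 1.5038 | 1.5602 | 4.76 | 5.89 |
| $45^\circ$ | 0.5991 | 1.3797 | 1.3641 | 3.91 | 4.42 |
| $60^\circ$ | 0.4312 | 1.2500 | 1.0837 | 2.96 | 3.11 |

As a small check, take $\alpha=0$, $F(z)=1/z$ and $\mu=N$, so that $f=1$. Evaluating (1.2) on the half-ellipse gives the following errors.

| $N$ | error | $e^{-c_0N}$ |
|---|---|---|
| 2 | $8.1\times10^{-2}$ | $2.7\times10^{-2}$ |
| 4 | $2.1\times10^{-3}$ | $7.1\times10^{-4}$ |
| 6 | $6.2\times10^{-5}$ | $1.9\times10^{-5}$ |

None of these values is used in the proofs.

The theorems concern exact arithmetic. The exponential factors in (1.2) grow like $e^{N\zeta(0)}$, where $\zeta(0)\approx0.281$ for the half-ellipse and $\zeta(0)\approx0.171$ for the cotangent contour. The gain in rate therefore comes with somewhat more cancellation.

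## 8. Conclusions

One conformal map determines the best stable exponent for contour quadrature on every sector, as well as the contour that attains it. For the half-line, the contour is a half-ellipse with nodes equally spaced in height, and the convergence factor rises from $3.89$ to $e^{\pi/\sqrt3}$. No other choice of nodes and weights does better under (1.6), and all rules that do as well share one limiting node distribution.

Three questions remain: the sharp power of $\mu$ in Theorem 1.1, the optimal contour when $\operatorname{Re}\zeta$ is capped to control rounding errors, and the best factor for a fixed shape tested only at $\mu=N$.
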